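\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\SN}{\mathcal S_{N_0}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Schauder estimates for equations degenerating on nodal sets]{A short proof of the planar Schauder estimates\\ for equations degenerating on nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\dv(A\nabla u)=0$ in the unit disc, with Lipschitz coefficients and bounded Almgren frequency. Terracini, Tortone and Vita proved that continuous solutions of
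\[
\dv(|u|^aA\nabla w)=0,\qquad a\ge0,
\]
satisfy $C^{1,\alpha}$ estimates for every $\alpha<1$, uniformly in $u$ and across its singular set. We give a short proof, which yields the \emph{a priori} and \emph{a posteriori} statements together and covers every $a>-1$ for which the weight is locally integrable. Starting from the known estimate at regular nodal points, it uses one blow-up of the oscillation of $w$, a separation of variables at infinity, and the maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{boundary Harnack principle} compares two solutions of an elliptic equation which vanish on the same set. When that set is a smooth boundary, their quotient is smooth as well \cite{DS}. In the \emph{boundary Harnack principle on nodal domains} the set is the zero set $Z(u)=\{u=0\}$ of a solution of
\begin{equation}\label{equ}
L_Au:=\dv(A\nabla u)=0\qquad\text{in }B_1,
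\end{equation}
and one studies $v/u$, where $L_Av=0$ and $Z(u)\subseteq Z(v)$. The difficulty comes from the singular set $S(u)=\{u=|\nabla u|=0\}$, and from points where the regular set $R(u)=Z(u)\setminus S(u)$ is close to being singular. For harmonic functions, Mangoubi \cite{Man} bounded the gradient of the quotient in the plane, and Logunov and Malinnikova \cite{LM1,LM2} proved analyticity. For Lipschitz coefficients, Lin and Lin \cite{LL} proved H\"older continuity.

The quotient solves the case $a=2$ of
\begin{equation}\label{eqw}
\dv(|u|^aA\nabla w)=0\qquad\text{in }B_1.
\end{equation}
Terracini, Tortone and Vita established Schauder estimates for \eqref{eqw} at regular nodal points in \cite{TTV1}, extending \cite{STV}, and uniform \emph{a priori} H\"older bounds for $a=2$ in \cite{TTV2}. In \cite{TTV3} they obtained the uniform $C^{1,\alpha}$ estimates in the plane which are the subject of this paper.

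Later work concerns $a=2$. Fioravanti \cite{Fio} treated nodal sets with a product structure. Vita \cite{Vit} proved Schauder estimates for the quotient in every dimension, independently of the works above. His gradient estimate combines best affine approximations, biharmonic replacements, Murdoch's division lemma and a Campanato argument. It relies on the uniformly elliptic equation for $v=uw$, which is special to $a=2$. For general exponents we know of no proof other than that of \cite{TTV3}.

We work in $\R^2$, with the classes of \cite{TTV3}. A matrix field $A$ belongs to $\mathcal A$ if $A(0)=\mathbb I$ and
\begin{equation}\label{coeff}
A=A^T,\qquad \lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2,\qquad [a_{ij}]_{C^{0,1}}\le L.
\end{equation}
The class $\SN$ consists of the solutions $u\in H^1(B_1)$ of \eqref{equ}, with $A\in\mathcal A$, such that
\[
u(0)=0,\qquad \|u\|_{L^2(B_{1/2})}=1,\qquad N(0,u,1)\le N_0.
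\]
Here $N$ is the Almgren frequency for Lipschitz coefficients \cite{GL}; it enters only through the doubling inequality \eqref{doubling}. Dependence on $\SN$ means dependence on $N_0,\lambda,\Lambda,L$.

\subsection{Uniform estimates for the ratio $v/u$}

\begin{Theorem}[Uniform-in-$\SN$ estimates for the ratio]\label{t:ratio}
Let $A\in\mathcal A$, $u\in\SN$ and $L_Au=L_Av=0$ in $B_1$, with $Z(u)\subseteq Z(v)$. Suppose that $v/u$ extends continuously to $B_1$. Then, for every $\alpha\in(0,1)$, we have $v/u\in C^{1,\alpha}_\loc(B_1)$ and
\[
\|v/u\|_{C^{1,\alpha}(B_{1/2})}\le C\|v\|_{L^2(B_1)},
\]
where $C$ depends only on $\alpha$ and $\SN$.
\end{Theorem}

This contains \cite[Theorem 1.1]{TTV3}, where $v/u\in C^{1,\alpha}_\loc$ is assumed. The continuity hypothesis always holds, by \cite{LL}.

\subsection{Uniform estimates for general exponents}
Theorem \ref{t:ratio} is a consequence of the main result.

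\begin{Theorem}[Uniform-in-$\SN$ Schauder estimates]\label{t:main}
Let $A\in\mathcal A$, let $u\in\SN$ solve \eqref{equ}, and let $a>-1$ be such that $|u|^a\in L^1_\loc(B_1)$. Let $w$ be a continuous solution of \eqref{eqw} in the sense of Definition \ref{d:sol}. Then $w\in C^{1,\alpha}_\loc(B_1)$ for every $\alpha\in(0,1)$, and
\[
A\nabla w\cdot\nabla u=0\quad\text{on }R(u),\qquad \nabla w=0\quad\text{on }S(u).
\]
Moreover, with $C$ depending only on $a$, $\alpha$ and $\SN$,
\[
\|w\|_{C^{1,\alpha}(B_{1/2})}\le C\|w\|_{L^\infty(B_{3/4})},\qquad
\|w\|_{L^\infty(B_{3/4})}\le C\|w\|_{L^2(B_1,|u|^a)}.
\]
\end{Theorem}

For $a\ge0$ the weight is locally bounded, and we recover the \emph{a posteriori} result \cite[Theorem 1.4]{TTV3}. Both parts of the \emph{a priori} result \cite[Theorem 1.2]{TTV3} are also included, because the restriction $a>-a_{\mathcal S}$ made there ensures $a>-1$ and the integrability of the weight. For $a<0$, that paper bounds only the H\"older norm of $w$.

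\subsection{Oscillation at infinity}
In place of the Liouville theorem of \cite{TTV3}, we use a statement about exterior domains, where the weight has no singular points.

\begin{Theorem}[Oscillation at infinity]\label{t:infty}
Let $a>-1$, let $A$ be a constant symmetric positive definite matrix, and let $U$ be a polynomial of degree $d\ge2$ with $L_AU=0$. Suppose that $\Omega=\{|z|>R_0\}$ does not meet $S(U)$, and that $W\in C^1(\Omega)$ satisfies, for both signs,
\begin{equation}\label{eqlimit}
\int_{\{\pm U>0\}}|U|^aA\nabla W\cdot\nabla\phi=0\qquad\text{for every }\phi\in C^1_c(\Omega).
\end{equation}
If $W(z)=O(|z|^\gamma)$ at infinity for some $\gamma<d$, then for every $\eps>0$ there is a bounded open set $G\supset\overline{B_{R_0}}$ with $\osc_{\partial G}W\le\eps$.
\end{Theorem}

\subsection{The scheme of the proof}
To each point $x$ we attach a radius $\rho(x)$, the largest at which the size of $u$ is controlled by $u(x)$ and $\nabla u(x)$. The proof has three steps.
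\begin{itemize}
\item[(i)] At the scale $\rho(x)$, the known estimate at regular points applies with uniform constants.
\item[(ii)] At all scales $r\ge\rho(x)$ one has $\osc_{B_r(x)}w\le Cr^{1+\alpha}$. Indeed, blow-ups of $u$ at such scales have degree at least two, so a sequence violating this bound would be almost constant on a large curve, by Theorem \ref{t:infty}. The maximum principle excludes this.
\item[(iii)] Together, (i) and (ii) give $|\nabla w(x)|\le C\rho(x)^\alpha$ and a H\"older bound for $\nabla w$ within distance $c\rho(x)$ of $x$. The triangle inequality concludes.
\end{itemize}

Only constants are subtracted from $w$ in (ii), so the equation is preserved exactly. This removes the linear error term for which \cite{TTV3} needs the hooking lemma and its case analysis. The normalization requires only that $w$ be continuous, so no regularization scheme or quasiconformal map is needed. Finally, the maximum principle is applied before passing to the limit. We therefore need no compactness near singular points, no preliminary H\"older estimate, and no unique continuation for degenerate equations. We use no result of \cite{TTV3} or \cite{Vit}.

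Several ingredients have earlier sources. The use of a harmonic polynomial and its conjugate as coordinates comes from \cite{TTV3}. The radius $\rho$ is an elementary variant of the critical radii of \cite{NV,TTV3}. The maximum principle for quotients is a basic tool in \cite{LM1,LM2}. Blowing up at the worst scale is a standard form of Simon's method \cite{Sim}, used for instance in \cite{RS,Vit}. Treating separately the scales above and below a degeneracy radius is familiar from the $p$-Laplacian \cite{ATU}.

\subsection{Structure of the paper}
Section \ref{s:reg} fixes the notion of solution and contains the maximum principle and step (i). Section \ref{s:sing} carries out (ii) and (iii), and proves Theorems \ref{t:main} and \ref{t:ratio}. Section \ref{s:infty} proves Theorem \ref{t:infty} and is independent of Section \ref{s:sing}.

\section{Weak solutions and estimates away from the singular set}\label{s:reg}

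From now on $a>-1$ and $\alpha\in(0,1)$ are fixed.

\subsection{Doubling and structure of the nodal set}
Besides the interior Schauder estimates and the maximum principle for uniformly elliptic equations \cite[Chapter 8]{GT}, we use two classical facts about $u$.

The first is the doubling inequality \cite[Theorem 1.3]{GL}, \cite[Theorem 3.2.10]{HL}. For every $s<1$ there are $r_0,C_0>0$, depending only on $s$ and $\SN$, such that every $u\in\SN$ satisfies
\begin{equation}\label{doubling}
0<\sup_{B_{2r}(x)}|u|\le C_0\sup_{B_r(x)}|u|\qquad\text{for }x\in B_s,\ 0<r\le r_0.
\end{equation}
The usual $L^2$ form gives this one by local boundedness. Applying \eqref{doubling} along chains of discs shows that $\SN$ is bounded in $L^\infty_\loc(B_1)$, hence precompact in $C^1_\loc(B_1)$.

The second is that, under \eqref{coeff}, a nontrivial solution of \eqref{equ} in the plane has a discrete singular set \cite{HW,Ale}. In particular $Z(u)$ has measure zero.

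\subsection{Weak solutions and the maximum principle}
Suppose that $|u|^a\in L^1_\loc(\Omega)$. We write $w\in H^1_\loc(\Omega,|u|^a)$ if, on each open $\Omega'\Subset\Omega$, the function $w$ is a limit of smooth functions in the norm $(\int_{\Omega'}|u|^a(w^2+|\nabla w|^2))^{1/2}$. By mollification, $C^1$ functions may replace smooth ones, both here and as test functions. The following is the definition of \cite{TTV3}, except that the energy need only be locally finite.

\begin{Definition}\label{d:sol}
A function $w\in H^1_\loc(B_1,|u|^a)$ is a solution of \eqref{eqw} if
\[
\int_E|u|^aA\nabla w\cdot\nabla\phi=0\qquad\text{for every }\phi\in C_c^\infty(B_1),
\]
where $E=B_1$ if $a\ge1$, and $E$ is any connected component of $\{u\ne0\}$ if $a<1$.
\end{Definition}

The two cases have a common consequence.

\begin{Lemma}\label{l:sides}
Every solution satisfies, for both signs and with $\Omega=B_1$,
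\begin{equation}\label{sides}
\int_{\{\pm u>0\}}|u|^aA\nabla w\cdot\nabla\phi=0\qquad\text{for every }\phi\in C^1_c(\Omega).
\end{equation}
\end{Lemma}

\begin{proof}
If $a<1$, sum over the components. Let $a\ge1$. Testing \eqref{equ} with $\phi^2\min\{u^+,\eps\}$ gives $\int_{\{0<u<\eps\}}\phi^2|\nabla u|^2\le C\eps$. Now test \eqref{eqw} with $\phi\,\eta(u/\eps)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. By the Cauchy--Schwarz inequality, the term containing $\eta'$ is at most
\[
C\eps^{(a-1)/2}\Big(\int_{\{0<u<\eps\}\cap\operatorname{supp}\phi}|u|^a|\nabla w|^2\Big)^{1/2},
\]
which tends to $0$ with $\eps$. This gives \eqref{sides} on $\{u>0\}$, and the other sign is symmetric.
\end{proof}

Only \eqref{sides} is used below. By a \emph{continuous solution in $\Omega$} we shall mean a function $w\in C(\Omega)\cap H^1_\loc(\Omega,|u|^a)$ satisfying \eqref{sides}, where $A$ satisfies \eqref{coeff} and $u$ is a nontrivial solution of $L_Au=0$. This notion is preserved by restriction, by translating and magnifying the variables, by multiplying $u$ or $w$ by nonzero constants, and by adding constants to $w$.

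\begin{Lemma}[Maximum principle]\label{l:max}
If $w$ is a continuous solution in $\Omega$ and $G\Subset\Omega$ is open, then $\min_{\partial G}w\le w\le\max_{\partial G}w$ in $G$.
\end{Lemma}

\begin{proof}
Fix $m>\max_{\partial G}w$. Choose $g\in C^1(\R)$ with $g=0$ on $(-\infty,m]$ and $0<g'\le1$ on $(m,\infty)$. Choose $\eta\in C_c^\infty(G)$ equal to $1$ near the compact set $G\cap\{w\ge m\}$. If smooth functions $w_j$ converge to $w$ on $G$ in the weighted norm, then $\eta g(w_j)\to\eta g(w)$ in that norm. So $\eta g(w)$ is admissible in \eqref{sides}, and
\[
\int_{G\setminus Z(u)}|u|^ag'(w)\,A\nabla w\cdot\nabla w=0.
\]
Hence $g(w)$ is constant on each component of $G\setminus Z(u)$. The closure of such a component meets $\partial G$, since otherwise $u$ would vanish on its boundary, and therefore inside it. Thus the constant is $0$, and $w\le m$ on the dense subset $G\setminus Z(u)$ of $G$. Let $m\downarrow\max_{\partial G}w$, and repeat the argument for $-w$.
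\end{proof}

\subsection{The regular case}
The only result on degenerate equations that we quote is the estimate at a straight boundary, which is also the starting point of \cite{TTV3}. We write $\zeta=(\zeta_1,y)$ and $B_r^+=B_r\cap\{y>0\}$.

\begin{Theorem}[{\cite[Theorem 2.1]{TTV1}}]\label{t:flat}
Let $M\in C^{0,\alpha}(B_1^+)$ be a symmetric, uniformly elliptic matrix field, and let $W\in H^1(B_1^+,y^a)$ satisfy $\int_{B_1^+}y^aM\nabla W\cdot\nabla\phi=0$ for every $\phi\in C_c^\infty(B_1)$. Then
\[
\|W\|_{C^{1,\alpha}(B^+_{1/2})}\le C\|W\|_{L^2(B_1^+,y^a)},\qquad M\nabla W\cdot e_2=0\quad\text{on }B_{1/2}\cap\{y=0\},
\]
where $C$ depends only on $a$, $\alpha$, the ellipticity constants and $\|M\|_{C^{0,\alpha}}$.
\end{Theorem}

\begin{Lemma}\label{l:reg}
Let $w$ be a continuous solution in $B_1$, and suppose that $|u|\le1$ in $B_1$ and $|u(0)|+|\nabla u(0)|\ge\delta>0$. There are $c,C>0$, depending only on $\delta,a,\alpha,\lambda,\Lambda,L$, such that
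\[
\|w\|_{C^{1,\alpha}(B_c)}\le C\min\big\{\|w\|_{L^\infty(B_1)},\|w\|_{L^2(B_1,|u|^a)}\big\},
\]
and $A\nabla w\cdot\nabla u=0$ on $Z(u)\cap B_c$.
\end{Lemma}

\begin{proof}
All constants in this proof depend only on the listed quantities. We have $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C$. If $|\nabla u(0)|\ge\delta/2$, rotate so that $\nabla u(0)$ is parallel to $e_2$, and set $\Phi(x)=(x_1,u(x))$. By the inverse function theorem, there is a constant $\sigma>0$ such that $\Phi$ has an inverse $\Phi^{-1}:B_{2\sigma}(\Phi(0))\to B_{1/2}$ with $C^{1,\alpha}$ norm at most $C$.

Suppose first that $|\nabla u(0)|\ge\delta/2$ and $|u(0)|\le\sigma/4$. Then $W=w\circ\Phi^{-1}$ is defined on $B_\sigma$, and $\Phi(B_c)\subset B_{\sigma/2}$ for a small constant $c$. In the new variables the weight is $|y|^a$. By \eqref{sides}, a rescaling of Theorem \ref{t:flat} applies on each half of $B_\sigma$, with
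\[
M=\frac{D\Phi\,A\,D\Phi^T}{|\det D\Phi|}\circ\Phi^{-1}.
\]
The two one-sided gradients of $W$ agree on $\{y=0\}$. Indeed, their tangential components agree because $W$ is continuous, and the condition $M\nabla W\cdot e_2=0$ then determines the normal components. Hence
\[
\|W\|_{C^{1,\alpha}(B_{\sigma/2})}\le C\|W\|_{L^2(B_\sigma,|y|^a)}.
\]
The right-hand side is controlled by either norm of $w$ in the statement, since $a>-1$. In the original variables, $M\nabla W\cdot e_2=0$ reads $A\nabla w\cdot\nabla u=0$.

In the remaining case $|u(0)|\ge\min\{\delta/2,\sigma/4\}$. Then $|u|$ is bounded below on a disc $B_{2c}$, and the classical Schauder estimate applies there.
\end{proof}

\begin{Corollary}\label{c:comp}
Let $w_k$ be continuous solutions in $\Omega$, associated with pairs $(A_k,u_k)$, and suppose that $u_k\to u$ in $C^1_\loc(\Omega)$. Suppose also that either $\|w_k\|_{L^\infty(\Omega)}$ or $\|w_k\|_{L^2(\Omega,|u_k|^a)}$ is bounded. Then every $x\in\Omega\setminus S(u)$ has a neighbourhood on which the $w_k$, for large $k$, are bounded in $C^{1,\alpha}$.
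\end{Corollary}

\begin{proof}
Rescale a fixed small disc centred at $x$ to $B_1$, and divide the $u_k$ by a common upper bound for $|u_k|$ on it. For large $k$, Lemma \ref{l:reg} applies with $\delta$ independent of $k$.
\end{proof}

\section{Uniform-in-$\SN$ estimates across the singular set}\label{s:sing}

In this section we prove the two regularity theorems. Fix $0<s<t<1$, and take $r_0\le(t-s)/2$ such that \eqref{doubling} holds. Constants may depend on $s,t,a,\alpha$ and $\SN$.

\subsection{The oscillation above the critical radius}

\begin{Definition}[The critical radius]
For $u\in\SN$ and $x\in B_s$, let $\rho(x)=\rho_u(x)$ be the supremum of the radii $r\in(0,r_0]$ for which
\begin{equation}\label{rho}
|u(x)|+r|\nabla u(x)|\ge\frac12\sup_{B_r(x)}|u|,
\end{equation}
with $\rho(x)=0$ if there are none.
\end{Definition}

If $x\notin S(u)$, then \eqref{rho} holds for small $r$ by Taylor's formula. If $x\in S(u)$, it never holds. Thus $\rho(x)=0$ exactly on $S(u)$. By continuity, \eqref{rho} holds at $r=\rho(x)$ when $\rho(x)>0$, and the opposite non-strict inequality holds for all positive $r\in[\rho(x),r_0)$.

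\begin{Proposition}\label{p:osc}
Let $u\in\SN$ and let $w$ be a continuous solution in $B_t$. Then
\[
\osc_{B_r(x)}w\le Cr^{1+\alpha}\|w\|_{L^\infty(B_t)}\qquad\text{for }x\in B_s\text{ and }r\in(0,r_0]\text{ with }r\ge\rho(x).
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: choice of the scale.} Suppose not. Then there are $A_k,u_k,w_k$ with $|w_k|\le1$ in $B_t$, points $x_k\in B_s$, and positive radii $s_k\in[\rho_{u_k}(x_k),r_0]$, such that the continuous function
\[
r\longmapsto r^{-1-\alpha}\osc_{B_r(x_k)}w_k
\]
exceeds $k$ at $r=s_k$. Let $r_k$ be a maximum point of this function on $[s_k,r_0]$. Since $k\le2r_k^{-1-\alpha}$, we have $r_k\to0$. Set
\[
\tilde A_k(z)=A_k(x_k+r_kz),\qquad
U_k(z)=\frac{u_k(x_k+r_kz)}{\sup_{B_{r_k}(x_k)}|u_k|},\qquad
W_k(z)=\frac{w_k(x_k+r_kz)-w_k(x_k)}{\osc_{B_{r_k}(x_k)}w_k}.
\]
Then $W_k$ is a continuous solution in $B_{r_0/r_k}$, associated with $(\tilde A_k,U_k)$. By the choice of $r_k$ and by \eqref{doubling}, for $1\le R\le r_0/r_k$,
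\begin{equation}\label{growth}
\osc_{B_1}W_k=1,\qquad \sup_{B_R}|W_k|\le R^{1+\alpha},\qquad \sup_{B_R}|U_k|\le C_0R^{\log_2C_0}.
\end{equation}

\emph{Step 2: the limit weight.} Along a subsequence, $\tilde A_k$ converges locally uniformly to a constant matrix $A_\infty$, and $U_k\to U$ in $C^1_\loc(\R^2)$. The limit solves $L_{A_\infty}U=0$ and has polynomial growth, so it is a polynomial. Since $\rho_{u_k}(x_k)\le r_k<r_0$ for large $k$,
\[
|U(0)|+|\nabla U(0)|\le\frac12,\qquad \sup_{B_1}|U|=1.
\]
For an affine function these two quantities are equal. Hence $U$ has degree $d\ge2$. Its singular set is finite, because after a linear change of variables $U$ is the imaginary part of a complex polynomial. Fix $R_0\ge1$ with $S(U)\subset B_{R_0}$, and let $\Omega=\{|z|>R_0\}$.

\emph{Step 3: the limit solution.} By \eqref{growth} and Corollary \ref{c:comp}, along a further subsequence $W_k\to W$ in $C^1_\loc(\Omega)$, with $|W(z)|\le|z|^{1+\alpha}$. To obtain \eqref{eqlimit} with $A=A_\infty$, it suffices to check that, for every compact $K\subset\Omega$,
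\[
|U_k|^a\chi_{\{\pm U_k>0\}}\longrightarrow|U|^a\chi_{\{\pm U>0\}}\qquad\text{in }L^1(K).
\]
The convergence holds almost everywhere, and it is dominated if $a\ge0$. Let $a<0$. Near each point of $K$, and for large $k$, either $|U_k|$ or a fixed directional derivative of $U_k$ is bounded below by a positive constant. So $|K\cap\{|U_k|<\tau\}|\le C_K\tau$ for all $\tau>0$. Since $a>-1$, the functions $|U_k|^a$ are bounded in $L^p(K)$ for some $p>1$, and Vitali's theorem applies.

\emph{Step 4: the contradiction.} Since $1+\alpha<2\le d$, Theorem \ref{t:infty} gives a bounded open set $G\supset\overline{B_{R_0}}$ with $\osc_{\partial G}W\le1/2$. On the compact set $\partial G\subset\Omega$ we have $W_k\to W$ uniformly. Lemma \ref{l:max}, applied to $W_k$ for large $k$, gives
\[
1=\osc_{B_1}W_k\le\osc_{\partial G}W_k\longrightarrow\osc_{\partial G}W\le\frac12,
\]
which is impossible.
\end{proof}

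\subsection{Proof of Theorem \ref{t:main}}\label{ss:main}

\emph{Step 1: the Schauder estimate.} We prove that
\begin{equation}\label{st}
\|w\|_{C^{1,\alpha}(B_s)}\le C\|w\|_{L^\infty(B_t)},
\end{equation}
using the equation only in $B_t$. We may assume $|w|\le1$ in $B_t$. Let $x\in B_s$ and $\rho=\rho(x)$.

If $\rho=0$, that is, if $x\in S(u)$, then Proposition \ref{p:osc} holds for all small $r$. So $w$ is differentiable at $x$ and $\nabla w(x)=0$.

If $\rho>0$, apply Lemma \ref{l:reg} with $\delta=1/2$ to the functions
\[
z\longmapsto\frac{u(x+\rho z)}{\sup_{B_\rho(x)}|u|},\qquad z\longmapsto w(x+\rho z)-w(x).
\]
By Proposition \ref{p:osc}, the second one is bounded by $C\rho^{1+\alpha}$ in $B_1$. Scaling back, we get
\begin{equation}\label{two}
|\nabla w(x)|\le C\rho(x)^\alpha,\qquad
|\nabla w(x)-\nabla w(x')|\le C|x-x'|^\alpha\quad\text{if }|x-x'|<c\rho(x).
\end{equation}
The lemma also gives $A\nabla w\cdot\nabla u=0$ at $x$ if $x\in R(u)$.

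Thus $w$ is differentiable in $B_s$, and \eqref{two} holds at every point of $B_s$. Take $x,x'\in B_s$ with $\rho(x')\le\rho(x)$. If $|x-x'|<c\rho(x)$, the second inequality in \eqref{two} applies. Otherwise the first gives
\[
|\nabla w(x)-\nabla w(x')|\le2C\rho(x)^\alpha\le2Cc^{-\alpha}|x-x'|^\alpha.
\]
This proves \eqref{st}. Since $s$, $t$ and $\alpha$ are arbitrary, the local regularity, the conditions on $Z(u)$ and the first estimate of the theorem follow.

\emph{Step 2: the $L^2$ bound.} If the second estimate fails, there are $A_k,u_k,w_k$ as in the theorem with $\|w_k\|_{L^2(B_1,|u_k|^a)}\le1$ and $\sup_{B_{3/4}}|w_k|\to\infty$. Along a subsequence, $A_k\to A$ uniformly and $u_k\to u$ in $C^1_\loc(B_1)$, where $L_Au=0$ and $\|u\|_{L^2(B_{1/2})}=1$. Since $S(u)$ is discrete, it misses some circle $\partial B_R$ with $3/4<R<1$. By Corollary \ref{c:comp}, the $w_k$ are uniformly bounded on this circle for large $k$. By Lemma \ref{l:max} they are uniformly bounded in $B_R$, a contradiction. \qed

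\subsection{Proof of Theorem \ref{t:ratio}}
Let $w=v/u$. Both $w$ and $u\nabla w=\nabla v-w\nabla u$ are locally bounded in $B_1$. Put $h(\tau)=\tau^2/(1+\tau^2)$ and
\[
w_\eps=w\,h(u/\eps)=\frac{uv}{u^2+\eps^2}\in C^1(B_1).
\]
Outside $Z(u)$ we have $u\nabla w_\eps=h(u/\eps)\,u\nabla w+(u/\eps)h'(u/\eps)\,w\nabla u$. By dominated convergence, $w_\eps\to w$ locally in the weighted norm, so $w\in H^1_\loc(B_1,u^2)$. For $\phi\in C_c^\infty(B_1)$,
\[
\int u^2A\nabla w\cdot\nabla\phi=\int A\nabla v\cdot\nabla(u\phi)-\int A\nabla u\cdot\nabla(v\phi)=0.
\]
Hence Theorem \ref{t:main} applies with $a=2$, and $\|w\|_{L^2(B_1,u^2)}=\|v\|_{L^2(B_1)}$. \qed

\section{Oscillation at infinity}\label{s:infty}

It remains to prove Theorem \ref{t:infty}. We first treat the weight $y^a$, and then reduce to it by a conformal map.

\subsection{The exterior of a half-disc}

\begin{Lemma}\label{l:half}
Let $W$ be of class $C^1$ in $\{|\zeta|>1,\ y\ge0\}$, with
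\begin{equation}\label{half}
\int_{\{y>0\}}y^a\nabla W\cdot\nabla\phi=0\qquad\text{for every }\phi\in C_c^1(\{|\zeta|>1\}).
\end{equation}
If $W(\zeta)=o(|\zeta|)$ at infinity, then the oscillation of $W$ on the half-circle $\{|\zeta|=r,\ y\ge0\}$ tends to $0$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
Use polar coordinates $(r,\theta)$, and let $d\mu=\sin^a\theta\,d\theta$ on $(0,\pi)$. Let $p_k(\theta)$, $k\ge0$, be the Jacobi polynomial of degree $k$ in $\cos\theta$ with both parameters equal to $(a-1)/2$, normalized in $L^2(\mu)$. These functions form an orthonormal basis of $L^2(\mu)$, and
\[
-(\sin^a\theta\;p_k')'=k(k+a)\sin^a\theta\;p_k,
\]
see \cite[\S3.1 and \S4.2]{Sze}. Set $c_k(r)=\int_0^\pi W(r,\theta)p_k(\theta)\,d\mu$. We test \eqref{half} with $\varphi(r)p_k(\theta)$ and integrate by parts in $\theta$. There are no boundary terms, since $\sin^a\theta\,p_k'=O(\sin^{1+a}\theta)$. We obtain
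\[
(r^{1+a}c_k')'=k(k+a)\,r^{a-1}c_k.
\]
For $k\ge1$ the solutions are spanned by $r^k$ and $r^{-k-a}$, and the growth assumption excludes $r^k$. Hence $V=W-c_0(r)p_0$ satisfies, by Parseval's identity,
\[
\|V(r,\cdot)\|_{L^2(\mu)}\le(r/2)^{-1-a}\|V(2,\cdot)\|_{L^2(\mu)}\qquad\text{for }r\ge2.
\]
Since $r^{1+a}c_0'$ is constant, $V$ also satisfies \eqref{half}. Apply Theorem \ref{t:flat} and the interior estimates to $V(r\,\cdot)$ in the half-annulus $\{1/2<|\zeta|<2,\ y>0\}$. This gives $\sup_\theta|V(r,\theta)|=O(r^{-1-a})$, which tends to $0$. On each half-circle, $W$ and $V$ differ by a constant.
\end{proof}

\subsection{Proof of Theorem \ref{t:infty}}
We make a linear change of variables so that $A=\mathbb I$; the set $\Omega$ is still the complement of a compact set. Write $U=\operatorname{Im}F$, where $F$ is a complex polynomial of degree $d$. Near infinity, $F$ has a holomorphic $d$-th root $\xi$ with a simple pole at infinity. So $\xi$ is a conformal coordinate, comparable to $z$ in modulus, on a region $\{|\xi|>R_1\}$ contained in $\Omega$. Divide this region into the $2d$ sectors
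\[
\Sigma_j=\big\{|\xi|>R_1,\ \ j\pi/d\le\arg\xi\le(j+1)\pi/d\big\},\qquad j=0,\dots,2d-1.
\]
The map $\zeta=(-1)^jF=(-1)^j\xi^d$ sends $\Sigma_j$ conformally onto $\{|\zeta|>R_1^d,\ y\ge0\}$, and turns $|U|$ into $y$.

The sign of $U$ in the interior of $\Sigma_j$ is opposite to its sign in the two adjacent sectors. Multiply the test functions in \eqref{eqlimit} by an angular cut-off equal to $1$ on $\Sigma_j$ and supported in these three sectors. This shows that \eqref{eqlimit} holds with the integral taken over $\Sigma_j$ alone, for test functions supported in $\{|\xi|>R_1\}$. The Dirichlet integral is conformally invariant, so $W|_{\Sigma_j}$, as a function of $\zeta$, satisfies \eqref{half} after a dilation. Moreover, it is $O(|\zeta|^{\gamma/d})=o(|\zeta|)$. By Lemma \ref{l:half}, the oscillation of $W$ on the arc $\Sigma_j\cap\{|F|=R\}$ tends to $0$ as $R\to\infty$.

For large $R$ these $2d$ closed arcs make up the whole curve $\{|F|=R\}$, and consecutive arcs share an endpoint. Since $W$ is continuous, its oscillation on the curve is at most the sum of its oscillations on the arcs. Therefore $G=\{|F|<R\}$ has the required properties when $R$ is large enough. \qed

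\end{document}
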